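\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{tr}
\newcommand{\tWF}{\widetilde{\WF}}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fl}{\mathbb F_\ell}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fU}{\mathfrak U}
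\newcommand{\fV}{\mathfrak V}
\newcommand{\fX}{\mathfrak X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\na}{\mathrm{na}}
\newcommand{\stk}{\mathrm{stk}}
\begin{document}
\title{Constructible functions on Artin stacks\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\K$ be an algebraically closed field and $\fF$ an Artin $\K$-stack. The characteristic functions of finite type substacks span the $\Q$-algebra $\CF(\fF)$ of \emph{constructible functions} on $\fF(\K)$. Integration along fibres against the Euler characteristic $\chi$ gives a \emph{pushforward}. For varieties it is functorial over $\mathbb C$ by MacPherson \cite{MacP}, and in characteristic zero by Kennedy \cite{Kenn}.

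Joyce \cite{Joyc} constructed a \emph{stack pushforward} $\CF^\stk(\phi)$, and proved that it is functorial and commutes with pullbacks in Cartesian squares \cite[Th.s~5.4, 5.6]{Joyc}. There are three hypotheses: $\K$ has characteristic zero, all stabilizers are affine, and $\phi$ is representable. For functoriality alone he allows $\phi$ whose kernels on stabilizer groups have $\chi\ne0$. We call such $\phi$ \emph{admissible}.

The first and third hypotheses cannot simply be deleted. In characteristic $p$ the map $x\mapsto x^p-x$ of $\mathbb A^1$ sends the function $1$ to $p$, which changes its integral \cite[\S3.3]{Joyc}. In any characteristic $\Spec\K\to B\Gm$ sends $1$ to $\chi(\Gm)=0$, although it has a left inverse.

This paper removes all three hypotheses, and shows what the cost must be. We evaluate functions at points over a field $L\supseteq\K$. In characteristic zero $L=\K$. In characteristic $p$ it is the fixed field of any one nontrivial element $\si$ of a wild inertia group of $\K(t)$. The algebra $\WF(\fF)$ of \emph{wild constructible functions} on $\fF(L)$ is spanned by the functions counting $L$-points in the fibres of quasi-finite representable 1-morphisms. It contains $\CF(\fF)$, with equality in characteristic zero. Our main results, Theorems \ref{main} and \ref{optimal}, hold in every characteristic and for arbitrary stabilizers:
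\begin{itemize}
\item[(A)] $\WF$ has pushforwards along all admissible 1-morphisms. They are functorial, commute with pullbacks in Cartesian squares, and agree with $\CF^\stk$ in the setting of \cite{Joyc}.
\item[(B)] There are algebras $\tWF(\fF)$ with such pushforwards along \emph{all} 1-morphisms, whose quotients by their nilradicals are the $\WF(\fF)$. They equal $\WF(\fF)$ if the stabilizers of $\fF$ have $\chi\ne0$, for instance for schemes and Deligne--Mumford stacks.
\item[(C)] Neither enlargement can be avoided. Any theory with these formal properties for representable 1-morphisms, in which integration computes $\chi$, has $\WF$ as a subquotient. If its pushforwards include a non-admissible 1-morphism then it has nonzero nilpotents, so it does not consist of $\Q$-valued functions.
\end{itemize}
It follows that $\WF$ is independent of $\si$. The construction of $\tWF$ includes a normalization, giving $B\Gm$ Euler characteristic zero, and we claim no uniqueness for it.

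The key to positive characteristic is a \emph{fixed point theorem}, Corollary \ref{fixed}: an $L$-variety on whose cohomology $\si$ has nonzero trace has an $L$-point. Because of this, the trace of $\si$ defines a measure on $L$-points satisfying Fubini's theorem. For example, $x\mapsto x^p-x$ now sends $1$ to $p$ times the characteristic function of $\{x^p-x:x\in L\}$, a set of measure $1/p$.

The closest earlier work in characteristic $p$ concerns sheaves on schemes. Deligne and Illusie \cite{Illu} showed that the Euler characteristic of a sheaf depends only on its rank and wild ramification. Vidal \cite{Vida} and Yatagawa \cite{Yata} proved relative versions. Saito and Yatagawa \cite[\S3]{SaYa} identify two sheaves if all their pullbacks have equal Euler characteristics, and Kato \cite{Kato} shows that curves detect wild ramification. For a scheme $X$, the abstract algebra $\WF(X)$ and its operations can be extracted from these papers, and we do not claim that as new. What we add for schemes is that it consists of functions on $X(L)$, with pushforward given by integration over the $L$-points of each fibre. The fixed points found in \cite{Vida,Kato} lie on special fibres of models; ours are rational points. Nicaise \cite{Nica} relates traces to rational points in the tame case. Invariants of definable sets over fields with procyclic Galois group appear in \cite{DeLo,Halu,John}, but the fields there are pseudo algebraically closed, and $L$ is not when $L\ne\K$.

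For non-representable 1-morphisms the closest work is Joyce's theory of \emph{stack functions} \cite{Joyc1}, for affine stabilizers. These have all pushforwards, but are much larger than $\CF$, even on a point. From \cite{Joyc1} we take the idea of passing to abelian stabilizers by dividing by $\chi(G/T)$, for $T$ a maximal torus of $G$.

Section \ref{s2} contains background. In \S\ref{s3} we prove the fixed point theorem and construct the integral. Section \ref{s4} treats representable 1-morphisms and extends the na\"\i ve pushforward of \cite{Joyc}, and \S\ref{s5} proves (A)--(C). All schemes, spaces and stacks are \emph{of finite type} until \S\ref{s55}, where we pass to stacks locally of finite type.

\section{Stacks and traces}
\label{s2}

Let $p$ be the characteristic exponent of $\K$, so that $p=1$ in characteristic zero, and fix a prime $\ell\ne p$. A \emph{$p$-element} of a group is one whose order is a power of $p$. Cohomology has coefficients in $\Q_\ell$ unless we say otherwise, $\Tr(g\mid H^*_c)$ is the alternating sum of traces, and $\chi$ is the compactly-supported Euler characteristic.

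\subsection{Algebraic stacks}

We use the conventions of \cite{LaMo}. Stacks are over $\K$ unless another field is named, and \emph{space} means algebraic space. We write $\fF(k)$ for the set of isomorphism classes of $k$-points, $\Iso(x)$ for the stabilizer of $x$, and $\fF_y=\fF\times_{\fG,y}\Spec k$ for the fibre of $\fF\to\fG$ over $y\in\fG(k)$. The following is \cite[Th.~11.5]{LaMo}.

\begin{thm}\label{gerbes}
A finite type stack over a field has a finite stratification by reduced locally closed substacks, each an fppf gerbe over an integral affine scheme.
\end{thm}

We call the disjoint union of these schemes a \emph{coarse scheme} of the stack. It has the same geometric points and constructible subsets as the stack, and any two coarse schemes have a common refinement.

\begin{dfn}
An algebraic group $G$ is \emph{quasi-unipotent} if $G^0_{\rm red}$ is unipotent. A stack is \emph{quasi-unipotent} if its stabilizers at $\K$-points are. A 1-morphism $\phi:\fF\to\fG$ is \emph{admissible} if the kernel of $\phi_*:\Iso(x)\to\Iso(\phi(x))$ is quasi-unipotent for all $x\in\fF(\K)$.
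\end{dfn}

A group $G$ is quasi-unipotent if and only if $\chi(G)\ne0$. Indeed, if it is then $G_{\rm red}$ is a disjoint union of affine spaces. If not, it has subgroups of order $\ell^n$ for all $n$, so $\ell^n$ divides $\chi(G)$ by Theorem \ref{cited}(a) below. Since $\chi$ is constructible in families, all geometric stabilizers of a quasi-unipotent stack are quasi-unipotent. Admissible 1-morphisms include the representable ones, and are stable under composition and base change.

Here are the properties we want.

\begin{dfn}\label{calculus}
Let $\cP$ be a class of 1-morphisms containing the representable ones, and stable under composition and base change. An \emph{Euler calculus for $\cP$} consists of commutative $\Q$-algebras $A(\fF)$ for all stacks $\fF$, algebra morphisms $\psi^*$ for all 1-morphisms $\psi$, and linear maps $\phi_!$ for $\phi\in\cP$, depending only on 2-isomorphism classes, such that:
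\begin{itemize}
\item[(i)] $\psi\mapsto\psi^*$ is a contravariant functor, and $\phi\mapsto\phi_!$ a covariant functor;
\item[(ii)] $\psi^*\phi_!=\phi'_!\psi'^*$ in a Cartesian square, where $\phi',\psi'$ are the base changes of $\phi,\psi$;
\item[(iii)] $\phi_!(a\cdot\phi^*b)=\phi_!a\cdot b$;
\item[(iv)] $A(\Spec\K)=\Q$, and $(X\to\Spec\K)_!1=\chi(X)$ for all spaces $X$.
\end{itemize}
\end{dfn}

\subsection{Traces on $\ell$-adic cohomology}

We quote three results. Part (a) is \cite[Th.~3.2]{DeLu}, and is classical when $p=1$. Part (b) is \cite[Th.~2.4]{Ochi}, \cite[Prop.~4.2]{Vida}. For (c) see \cite{LaOl}.

\begin{thm}\label{cited}
{\rm(a)} Let $s,u$ be commuting automorphisms of a quasiprojective $\K$-scheme $Z$, with $s$ of finite order prime to $p$ and $u$ a $p$-element. Then $\Tr(su\mid H^*_c(Z))=\Tr(u\mid H^*_c(Z^s))$.

{\rm(b)} Let $X$ be a separated finite type scheme over a strictly henselian discretely valued field $F$, with $\ell$ invertible in the residue field. For $\ga$ in the absolute Galois group of $F$, the trace $\Tr(\ga\mid H^*_c(X_{\bar F}))$ is an integer independent of $\ell$.

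{\rm(c)} For a representable $\phi:\fF\to\fG$, the sheaves $R^i\phi_!\Fl$ on $\fG$ are constructible, almost all zero, and compatible with base change.
\end{thm}

If $g$ acts with order prime to $\ell$ on a finite-dimensional space $M$ in characteristic $\ell$, its \emph{Brauer trace} $\Br(g\mid M)\in\bar\Q_\ell$ is the sum of the Teichm\"uller lifts of its eigenvalues. For a profinite group of order prime to $\ell$ acting on a scheme, Brauer traces on $H^*_c(-,\Fl)$ equal traces on $H^*_c(-,\Q_\ell)$, by universal coefficients.

\section{Wild constructible functions on schemes}
\label{s3}

Section \ref{s31} introduces $L$. In \S\ref{s32} we prove a fixed point theorem for curves, and in \S\ref{s33} we deduce from it a theory of integration in all dimensions.

\subsection{The field $L$}
\label{s31}

\begin{dfn}
If $p=1$, set $L=\Om=\K$ and $\si=1$. If $p>1$, let $F$ be the henselization of $\K(t)$ at $t=0$, and $\Om$ an algebraic closure of $F$, with its absolute value. Choose $\si\ne1$ in the wild inertia subgroup of ${\rm Aut}(\Om/F)$, and let $L$ be its fixed field. In both cases write $\Gamma=\Gal(\Om/L)$.

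For a separated $L$-scheme $X$ set $\chi_\si(X)=\Tr(\si\mid H^*_c(X_\Om))$. This is additive over stratifications, so it extends to all $L$-spaces.
\end{dfn}

When $p>1$ the field $L$ is perfect, henselian and algebraic over $\K(t)$. The group $\Gamma$ is pro-$p$, generated by $\si$, and torsion-free by the Artin--Schreier theorem, so $\Gamma\cong\Z_p$. It acts trivially on roots of unity, and through finite $p$-groups on $\ell$-adic cohomology. By Theorem \ref{cited}(b), $\chi_\si(X)$ is an integer independent of $\ell$. For a $\K$-space $X$ we have $\chi_\si(X_L)=\chi(X)$.

\subsection{Fixed points on curves}
\label{s32}

We first lift fixed points from the special fibre, by repeated averaging. The weights are elements of trace $1$ and absolute value near $1$, as used by Tate \cite{Tate}, and for formal groups by Coates and Greenberg \cite{CoGr}. The iteration resembles the centre of mass method of \cite{GKR}.

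\begin{lem}\label{lift}
Let $p>1$, let $F_0\subset L$ be finite over $F$, and let $E\subset\Om$ be finite Galois over $F_0$. Let $Y$ be a smooth projective curve over $F_0$, and $\cY$ a proper flat $\cO_E$-model of $Y_E$ to which the action of $\si$ extends. If $\si$ fixes a smooth point $z$ of the special fibre $\cY_\K$, then $Y(L)$ is infinite.
\end{lem}

\begin{proof}
Put $L'=LE$ and $C=\Gal(L'/L)$. As $L$ is henselian, the completions form a Galois extension $\hat L'/\hat L$ with group $C$. A formal coordinate $T$ at $z$ identifies the points of $Y(\hat L')$ reducing to $z$ with $\mathfrak m=\{a\in\hat L':|a|<1\}$. The action of $C$ on these points has the form $\ga*a=f_\ga(\ga a)$, with $f_\ga\in\hat\cO_E[[T]]$. Hence
\begin{equation}\label{taylor}
\bigl|\eta*a-\eta*b-f_\eta'(\eta b)\,\eta(a-b)\bigr|\leqslant|a-b|^2
\quad\text{for $a,b\in\mathfrak m$, $\eta\in C$.}
\end{equation}
Set $\de(a)=\max_\ga|\ga*a-a|<1$. Choose $\theta\in L'$ with $\sum_\ga\ga(\theta)=1$, so that $|\theta|\geqslant1$. Since $L'$ is perfect we may replace $\theta$ by $\theta^{1/p^n}$, and thus arrange that $c=|\theta|^3\de(0)<1$.

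For $a\in\mathfrak m$ with $\de(a)\leqslant\de(0)$, define
\[
b=\sum_{\ga\in C}\ga(\theta)\,(\ga*a).
\]
Then $|b-\ga*a|\leqslant|\theta|\de(a)\leqslant c$ for all $\ga$, so $b\in\mathfrak m$. Apply \eqref{taylor} to the pair $\ga*a,b$, multiply by $\eta\ga(\theta)$, and sum over $\ga$. The first terms sum to $b$ and the second to $\eta*b$. The linear terms cancel, because $\sum_\ga\ga(\theta)(\ga*a-b)=0$. Therefore
\[
\de(b)\leqslant|\theta|^3\de(a)^2\leqslant c\,\de(a).
\]
Iterating $a\mapsto b$ from $a=0$ gives a Cauchy sequence in $\{|a|\leqslant c\}$ whose limit is fixed by $C$. So $Y(\hat L)\ne\emptyset$.

Choose an \'etale $L$-morphism to $\mathbb A^1$ from an open subset of $Y_L$ containing this point. Its image on $\hat L$-points is open, so contains infinitely many elements of $L$. Their preimages in $Y(\hat L)$ are separable over $L$, and hence lie in $Y(L)$, as a henselian field is separably closed in its completion.
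\end{proof}

\begin{prop}\label{curves}
Let a finite cyclic group $\langle g\rangle$ act freely on a smooth affine $L$-curve $Y$, possibly disconnected. If $g\si$ has no fixed point in $Y(\Om)$, then $\Tr(g\si\mid H^*_c(Y_\Om))=0$.
\end{prop}

\begin{proof}
For $p=1$ this follows from Theorem \ref{cited}(a), so let $p>1$. Write $g=su$ in $\langle g\rangle$, with $s$ of order prime to $p$ and $u$ a $p$-element. Twisting $Y$ by the homomorphism $\Gamma\to\langle u\rangle$, $\si\mapsto u$, we may suppose $g=s$. Put $\tau=s\si$. Let $\bar Y$ be the smooth completion of $Y$, and $\Delta=\bar Y\setminus Y$. Removing a finite invariant subscheme from $Y$ does not change the trace, since $\tau$ has no fixed points. So we may suppose $\Delta$ has at least three points on each geometric component.

Descend $(\bar Y,\Delta,s)$ to a finite extension $F_0\subset L$ of $F$. Over some finite Galois extension $E/F_0$ the pointed curve $(\bar Y,\Delta)$ has a stable model \cite{Knud}, and $s,\si$ extend to it by uniqueness. Enlarging $E$, we may suppose each node has local equation $xy=\pi^{2m}$, for $\pi$ a uniformizer. Blow up the ideals $(x,y,\pi^m)$, which are independent of the coordinates. This gives an equivariant semistable model $\cY$ with one new $\mathbb P^1$ in place of each old node. Each node of $\cY_\K$ joins an old component to a new one, so $\tau$ preserves both branches at any node it fixes.

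Let $Z$ be the complement in $\cY_\K$ of the nodes and marked points. We claim that
\begin{equation}\label{special}
\Tr(\tau\mid H^*_c(Y_\Om))=\Tr(\tau\mid H^*_c(Z)).
\end{equation}
The nearby cycles of $\cY$ are $\Q_\ell$ in degree $0$, and a line at each node in degree $1$ \cite[Exp.~XV]{SGA7}. Up to a Tate twist, the line is spanned by the Kummer class of a branch coordinate. At a fixed node $\tau$ multiplies this coordinate by a unit of the strict henselization, so it acts trivially on the line. Each fixed node therefore contributes $1-1=0$ to the trace on $H^*(\bar Y_\Om)$. Subtracting the marked points gives \eqref{special}.

Suppose $s\ne1$. The fixed scheme of $s$ in the smooth locus of $\cY$ minus the marked sections is smooth over $\cO_E$, as $s$ has invertible order \cite[Prop.~3.4]{Edix}. Its generic fibre is empty, so $Z^s=\emptyset$. Then \eqref{special} vanishes by Theorem \ref{cited}(a).

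Suppose $s=1$, so that $Y(L)=\emptyset$. By Lemma \ref{lift}, $\si$ fixes no smooth point of $\cY_\K$. If it fixed a node, it would act on the new $\mathbb P^1$ through that node as a $p$-element with two fixed points. It would then act trivially there, and fix smooth points. Thus $\si$ has no fixed point on the normalization $\bar Z$ of $\cY_\K$. By the Lefschetz formula its traces on $H^*(\bar Z)$ and $H^*(\bar Z\setminus Z)$ vanish, and so does \eqref{special}.
\end{proof}

\subsection{Euler integrals and Fubini's theorem}
\label{s33}

A \emph{virtual sheaf} $\cM$ on a stack $\fF$ over $\K$ or $L$ is a formal $\Q$-linear combination of constructible $\Fl$-sheaves. Its \emph{trace function} on $\fF(L)$ is $\tr_\cM(x)=\Br(\si\mid\cM_{\bar x})$. On a separated $L$-scheme $X$ we put $\chi_\si(X,\cM)=\Br(\si\mid H^*_c(X_\Om,\cM))$. For $\phi:X\to Y$, proper base change and the Leray spectral sequence give
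\begin{equation}\label{leray}
\tr_{R\phi_!\cM}(y)=\chi_\si(X_y,\cM),\qquad
\chi_\si(Y,R\phi_!\cM)=\chi_\si(X,\cM).
\end{equation}

\begin{prop}\label{vanish}
If $\tr_\cM=0$ on $X(L)$, then $\chi_\si(X,\cM)=0$.
\end{prop}

\begin{proof}
We induct on $n=\dim X$, and may stratify $X$ freely. If $n=0$ then $\chi_\si(X,\cM)=\sum_{x\in X(L)}\tr_\cM(x)$.

If $n=1$, we may suppose $X$ is a smooth affine curve, and $\cM$ comes from a virtual representation $M$ of a finite group $G$ and a $G$-torsor $Y\to X$. As in \cite{Illu,Vida} we have
\begin{equation}\label{intertwine}
\chi_\si(X,\cM)=\frac1{|G|}\sum_g\Tr(g\si\mid H^*_c(Y_\Om))\,\Br(g\mid M),
\end{equation}
summed over $g\in G$ of order prime to $\ell$. Indeed, when $\ell\nmid|G|$ this computes the trace on $(H^*_c(Y_\Om,\Fl)\otimes M)^G$. In general both sides are compatible with induction, and over $\bar{\mathbb F}_\ell$ every $M$ is a $\Q$-linear combination of modules induced from cyclic subgroups of order prime to $\ell$, in the Grothendieck group.

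If $g\si$ fixes a point of $Y(\Om)$, the image $x$ of that point lies in $X(L)$, and $\Br(g\mid M)=\tr_\cM(x)=0$. Otherwise the other factor vanishes by Proposition \ref{curves}. So every term of \eqref{intertwine} is zero.

If $n>1$, take $X$ affine. Noether normalization gives $\phi:X\to\mathbb A^{n-1}$ with fibres of dimension at most $1$. By \eqref{leray} and the cases above, $R\phi_!\cM$ has trace function zero. Induction and \eqref{leray} finish the proof.
\end{proof}

Taking $\cM=\Fl$ on each stratum gives the fixed point theorem.

\begin{cor}\label{fixed}
If $X$ is an $L$-space with $\chi_\si(X)\ne0$, then $X(L)\ne\emptyset$.
\end{cor}

\begin{dfn}
Let $\fF$ be a stack over $k=\K$ or $L$. For a quasi-finite representable 1-morphism $\rho:\fE\to\fF$ of $k$-stacks, define $n_\rho:\fF(L)\to\Z$ by $n_\rho(x)=|\fE_x(L)|$. A \emph{wild constructible function} is a $\Q$-linear combination of such $n_\rho$. Write $\WF(\fF)$ for the space of these functions.
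\end{dfn}

Fibre products show that $\WF(\fF)$ is an algebra, and that composition with a 1-morphism $\psi$ defines a pullback $\psi^*$. Each $f\in\WF(\fF)$ takes finitely many values, so by interpolation $h\circ f\in\WF(\fF)$ for any map $h:\Q\to\Q$. In particular, $f$ is invertible if it is nowhere zero.

For $k=\K$, taking $\rho$ to be an immersion embeds $\CF(\fF)$ in $\WF(\fF)$. Restriction to $\fF(\K)$ is a left inverse, since the number of points in a geometric fibre is constructible. Thus $\WF(\fF)=\CF(\fF)$ when $p=1$.

\begin{lem}\label{rational}
If $\cM$ is a virtual sheaf on $\fF$ and $\tr_\cM$ takes values in $\Q$, then $\tr_\cM\in\WF(\fF)$.
\end{lem}

\begin{proof}
After stratifying, $\cM$ comes from a virtual representation $M$ of a finite group $G$ and a $G$-torsor $\fE\to\fF$. For $x\in\fF(L)$, the action of $\si$ on the fibre gives a $p$-element $g_x\in G$, up to conjugacy, with $\tr_\cM(x)=\Br(g_x\mid M)$. For a $p$-element $g$ let $c(g)\in\Q$ be the average of the Galois conjugates of $\Br(g\mid M)$, and put $c(g)=0$ for other $g$. Then $\tr_\cM(x)=c(g_x)$, and $c(g)$ depends only on the conjugacy class of $\langle g\rangle$. By Artin's theorem \cite[\S13.1]{Serr}, $c$ is a $\Q$-linear combination of permutation characters of sets $G/H$. The value of such a character at $g_x$ is $|(\fE/H)_x(L)|$.
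\end{proof}

\begin{thm}\label{fubini}
For each $L$-space $X$ there is a unique linear map $\int_X:\WF(X)\to\Q$ with $\int_Xn_\rho=\chi_\si(E)$ for all quasi-finite $\rho:E\to X$. If $\phi:X\to Y$ is a morphism and $f\in\WF(X)$, then $\phi_!f:y\mapsto\int_{X_y}f$ lies in $\WF(Y)$, and $\int_Y\phi_!f=\int_Xf$.
\end{thm}

\begin{proof}
By stratifying we may take all spaces to be affine schemes. Then $n_\rho$ is the trace function of $\rho_!\Fl$, and $\chi_\si(E)=\chi_\si(X,\rho_!\Fl)$. Proposition \ref{vanish} shows that $\int_X$ is well-defined, and that $\int_Xf=\chi_\si(X,\cM)$ for \emph{any} $\cM$ with $\tr_\cM=f$. For such $\cM$ we have $\phi_!f=\tr_{R\phi_!\cM}$ by \eqref{leray}. This is $\Q$-valued, so it lies in $\WF(Y)$ by Lemma \ref{rational}. The second equation of \eqref{leray} gives the last claim.
\end{proof}

For a $\K$-space $X$ we write $\int_X$ for $\int_{X_L}$. On $\CF(X)$ it is the usual weighted Euler characteristic.

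\section{Wild constructible functions on stacks}
\label{s4}

Section \ref{s41} transfers Theorem \ref{fubini} to stacks. Sections \ref{s42} and \ref{s43} provide two tools for \S\ref{s5}: a function is determined by its integrals over curves, and every stack has a suitable cover with commutative stabilizers.

\subsection{Representable 1-morphisms and pseudomorphisms}
\label{s41}

\begin{thm}\label{rep}
For representable $\phi:\fF\to\fG$ and $f\in\WF(\fF)$, define $\phi_!f(y)=\int_{\fF_y}f$ for $y\in\fG(L)$. This makes $\WF$ an Euler calculus for representable $1$-morphisms.
\end{thm}

\begin{proof}
For $\rho:\fE\to\fF$ quasi-finite and representable, $\phi_!n_\rho(y)=\chi_\si(\fE_y)$ is an integer. It is the trace function of $\sum_i(-1)^iR^i(\phi\rho)_!\Fl$, so $\phi_!n_\rho\in\WF(\fG)$ by Lemma \ref{rational}. For a composition $\fF\to\fG\to\mathfrak H$, functoriality at $z\in\mathfrak H(L)$ is Theorem \ref{fubini} for $\fF_z\to\fG_z$. Properties (ii)--(iv) hold by definition.
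\end{proof}

The na\"\i ve pushforward of \cite[Th.~4.9]{Joyc} also extends. Let $\fF,\fG$ have coarse schemes $X,Y$, and let $\Phi:\fF(\K)\to\fG(\K)$ be a \emph{pseudomorphism}, that is, a map with constructible graph. Stratifying the graph gives a scheme $P\to X\times Y$ with $P\to X$ bijective on $\K$-points, hence on $\Om$-points, and hence on $L$-points. So $\Phi$ induces a map $X(L)\to Y(L)$, and a linear map
\[
\WF(X)\cong\WF(P)\longrightarrow\WF(Y)
\]
which integrates over its fibres. By Theorem \ref{fubini} this is unchanged by refining the stratifications, and is functorial in $\Phi$. When $p=1$ we write it $\CF^\na(\Phi)$, as in \cite{Joyc}.

\subsection{Integrals over curves}
\label{s42}

The next result is an analogue for functions of a theorem of Kato \cite{Kato}.

\begin{prop}\label{detect}
Let $f\in\WF(\fF)$. If $\int_C\psi^*f=0$ for all $\psi:C\to\fF$ with $C$ a $\K$-variety of dimension at most $1$, then $f=0$.
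\end{prop}

\begin{proof}
For $p=1$ take $C$ to be a point. Let $p>1$, write $f=\sum_ic_in_{\rho_i}$ with $\rho_i:\fE_i\to\fF$, and fix $x\in\fF(L)$. Every nontrivial finite extension of $L$ contains the unique extension $L_1$ of degree $p$. So the reduced fibre of $\rho_i$ at $x$ is the disjoint union of $n_{\rho_i}(x)$ copies of $\Spec L$ and a scheme which maps to $\Spec L_1$.

Now $L$ is a filtered union of coordinate rings of smooth affine $\K$-curves, so all this spreads out. We get $\psi:C\to\fF$ through which $x$ factors, with $\K(t)\subseteq\K(C)\subset L$, and a $\Z/p$-torsor $\kappa:C_1\to C$ inducing $L_1/L$. Moreover, up to nilpotents $\fE_i\times_\fF C$ is the disjoint union of $n_{\rho_i}(x)$ copies of $C$ and a $C$-space which maps to $C_1$.

It follows that $\psi^*f$ has the constant value $f(x)$ on the set of points of $C(L)$ which do not lift to $C_1(L)$. This set has characteristic function $1-n_\kappa/p$. Integrating over it gives
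\[
f(x)\bigl(\chi(C)-\tfrac1p\chi(C_1)\bigr)=\int_C\psi^*f-\frac1p\int_{C_1}(\psi\kappa)^*f=0.
\]
The cover $\kappa$ is ramified at the place of $\K(C)$ induced by $\Om$. Otherwise it would split over the henselization there, which lies in $L$. The ramification is wild, so $\chi(C_1)<p\,\chi(C)$ by the Riemann--Hurwitz formula. Hence $f(x)=0$.
\end{proof}

\subsection{Euler covers}
\label{s43}

\begin{dfn}
A representable $u:\fU\to\fF$ is an \emph{Euler cover} if $u_!1$ is nowhere zero on $\fF(L)$. A stack is \emph{commutative} if its inertia is a commutative group space.
\end{dfn}

Euler covers are stable under base change, and surjective on $L$-points by Corollary \ref{fixed}. A stack representable over a commutative stack is commutative. So is the fibre product of two commutative stacks over any stack.

\begin{prop}\label{covers}
Every stack $\fF$ has an Euler cover $u:\fU\to\fF$ with $\fU$ commutative. If $\fF$ is quasi-unipotent, we can take $\fU$ to be a space. If $\fF$ is commutative, we can arrange that $u$ identifies the geometric stabilizers of $\fU$ with the reduced identity components of those of $\fF$.
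\end{prop}

\begin{proof}
Euler covers of strata combine to give an Euler cover. By Theorem \ref{gerbes} and noetherian induction, we may suppose $\fF$ is a gerbe over a variety $X$, and shrink $X$ at will. Let $G$ be the stabilizer of a geometric generic point.

We first choose a smooth connected commutative closed subgroup $S\subseteq G$ with $\chi(G/S)\ne0$. For the second and third statements take $S=1$ and $S=G^0_{\rm red}$. In general, let $Z$ be the reduced identity component of the centre of $G^0_{\rm red}$. Then $G^0_{\rm red}/Z$ is affine \cite{Rose}, and we let $S$ be the preimage of a maximal torus $T$. The commutator pairing $T\times T\to Z$ is trivial when one argument has finite order prime to $p$, since $T$ is connected. Such elements are dense, so $S$ is commutative. By the Bruhat decomposition, $\chi(G/S)$ is $|\pi_0(G)|$ times the order of a Weyl group.

Spreading out gives a quasi-finite dominant $X'\to X$ with $X'$ an affine variety, a lift $X'\to\fF$, and a smooth commutative closed subgroup $S'$ of its stabilizer extending $S$. In the third case we may suppose all fibres of $S'$ are reduced identity components. Then $v:\fV=BS'\to\fF$ is representable and separated. Its geometric generic fibre is, up to nilpotents, a finite union of Galois conjugates of $G/S$. So after shrinking $X$, all geometric fibres of $v$ have $\chi\ne0$.

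We need $\chi_\si\ne0$ instead. By Theorem \ref{cited}(c) there is $n=p^a$ such that $\si^n$ acts trivially on the stalks of all $R^iv_!\Fl$ at all $L$-points. Let $W\cong\mathbb A^a$ be the group of Witt vectors of length $a$, taking $a=0$ if $p=1$. The group $\Z/n$ acts freely on $W$ by translations, and cyclically on the fibre power $(\fV\times_\fF\fV)^n$ over $\fF$. Define
\[
\fU=\bigl((\fV\times_\fF\fV)^n\times W\bigr)\big/(\Z/n).
\]
It is representable over $\fF$. As the action on $W$ is free, the inertia of $\fU$ pulls back to that of $(\fV\times_\fF\fV)^n\times W$, whose stabilizers are intersections of conjugates of fibres of $S'$. This gives the claims about stabilizers.

Let $x\in\fF(L)$ and $V=(\fV_x)_\Om$. The cohomology of $\fU_x$ is the $\Z/n$-invariant part of that of $V^{2n}\times W$. Writing $o(c)$ for the order of $c$, the K\"unneth formula gives
\[
\chi_\si(\fU_x)=\frac1n\sum_{c\in\Z/n}\Tr\bigl(\si^{o(c)}\mid H^*_c(V)\bigr)^{2n/o(c)}.
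\]
Each term is an even power of an integer. For $c$ a generator the term is $\chi(V)^2>0$. So $\chi_\si(\fU_x)>0$.
\end{proof}

\section{Pushforwards by arbitrary 1-morphisms}
\label{s5}

In \S\ref{s51}--\S\ref{s52} we construct $\tWF$ on commutative stacks and compute it modulo nilpotents. Section \ref{s53} extends it to all stacks using Euler covers and proves (A) and (B), and \S\ref{s54} proves (C).

\subsection{A weight function for commutative groups}
\label{s51}

\begin{dfn}
Let $D$ be a commutative algebraic $L$-group, and $V(D)$ the rational $\ell$-adic Tate module of $D(\Om)$. Put
\[
r(D)=\dim V(D)^\si,\qquad d(D)=\det(1-\si\mid V(D)).
\]
If $r(D)>0$, set $w(D)=0$. If $r(D)=0$, set $w(D)=1/(d(D)\nu(D))$, where $\nu(D)$ is the number of torsion points in $D(L)$ of order prime to $p$.
\end{dfn}

For $p=1$ this is Joyce's weight $1/\chi(D)$, with $\infty$ replaced by $0$.

\begin{lem}\label{groups}
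{\rm(a)} $H^2(\Gamma,D(\Om))=0$, so every gerbe over $L$ banded by $D$ is neutral.

{\rm(b)} If $D$ is connected, every $D$-torsor $P$ has $\chi_\si(P)=d(D)$.

{\rm(c)} If $r(D)=0$ then $\nu(D^0)=1$ and $\nu(D)$ is finite.

{\rm(d)} In short sequences exact on $\Om$-points, $r$ is additive and $d,w$ are multiplicative.

{\rm(e)} If $D\to X$ is a commutative group space over a $\K$- or $L$-space $X$, then $x\mapsto d(D_x)$ and $x\mapsto w(D_x)$ lie in $\WF(X)$.
\end{lem}

\begin{proof}
The closed subgroups $n!\,D(\Om)$ stabilize, so $D(\Om)$ modulo torsion is a $\Q$-vector space. As $\Gamma$ has cohomological dimension at most $1$, this proves (a). It also shows that taking the torsion of $D(\Om)$ is an exact functor.

For (b) we may take $D,P$ reduced, since $L$ is perfect. Translations act trivially on cohomology, so $H^*(P_\Om)\cong H^*(D_\Om)\cong\Lambda^*V(D)^\vee$ as $\Gamma$-modules. Now apply Poincar\'e duality.

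By (b), $d(D)=\chi_\si(D^0)$ is independent of $\ell$, and hence so is the condition $r(D)=0$. Taking invariants of a finite $p$-group is exact on $\Z[1/p]$-modules. The $\ell$-primary torsion of $D^0(\Om)$ is a quotient of $V(D)$, so it has no nonzero invariants if $r(D)=0$. This holds for all $\ell\ne p$, which gives (c). The same two exactness properties give (d).

For (e), stratify $X$ so that the identity components form a subspace $D^0\subseteq D$. Then $d(D_x)$ is the pushforward of $1$ from $D^0$. Let $N$ be the prime-to-$p$ part of a common multiple of the orders of the groups $\pi_0(D_x)$. The space $D[N]$ is quasi-finite over $X$, and $\nu(D_x)=|D[N]_x(L)|$ whenever $d(D_x)\ne0$, by (c). The claim for $w$ follows.
\end{proof}

\begin{dfn}
Let $\fX$ be a commutative stack over $\K$ or $L$, with coarse scheme $X$. The inertia of each stratum descends, giving a commutative group space $D\to X$, the \emph{band}. Define $\chi_w(\fX)=\int_Xw(D_x)$.
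\end{dfn}

This is independent of $X$, and equals $\chi_\si$ on spaces. It is additive over stratifications and multiplicative on products, by Theorem \ref{fubini} and Lemma \ref{groups}. A 1-morphism $\fX\to Y$ to a space induces $X\to Y$. So $y\mapsto\chi_w(\fX_y)$ lies in $\WF(Y)$, and
\begin{equation}\label{wfubini}
\chi_w(\fX)=\int_Y\chi_w(\fX_y).
\end{equation}

Say that a representable 1-morphism has \emph{finite index} if its maps on stabilizers of $\Om$-points have images of finite index. This is stable under base change.

\begin{lem}\label{index}
Let $\fX$ be commutative, and let $u_j:\fU_j\to\fX$ have finite index. If $\sum_jc_j\,u_{j!}1=0$ in $\WF(\fX)$, then $\sum_jc_j\,\chi_w(\fU_j)=0$.
\end{lem}

\begin{proof}
By \eqref{wfubini} we may work over one $L$-point of a coarse scheme of $\fX$. So let $\fX=BD$ over $L$, using Lemma \ref{groups}(a). Let $\Pi$ be the $p$-primary part of $\pi_0(D)(\Om)$. Each $g\in\Pi$ defines a cocycle $\si\mapsto g$. Its class lifts to some $y_g\in H^1(\Gamma,D(\Om))=\fX(L)$, by Lemma \ref{groups}(a) for $D^0$. It is enough to show that every $u:\fU=[Z/D]\to BD$ of finite index satisfies
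\begin{equation}\label{average}
\chi_w(\fU)=\frac{w(D)}{|\Pi|}\sum_{g\in\Pi}\chi_\si(\fU_{y_g}).
\end{equation}

Both sides are integrals over a coarse scheme of $\fU$, so we may suppose $Z(\Om)$ is a single orbit. It is then a torsor under a finite quotient $Q=D/D'$, and the left side is $w(D')=w(D)\nu(Q)$. On the right, $\chi_\si(\fU_{y_g})$ counts the fixed points of $g\si$ on $Z(\Om)$. Write $Z(\Om)=Z_1\times Z_2$, as torsors under the $p$-primary and prime-to-$p$ parts of $Q$. Each point of $Z_1$ is fixed by $g\si$ for a fraction $1/|Z_1|$ of all $g\in\Pi$, so $Z_1$ has one fixed point on average. As $|Z_2|$ is prime to $p$, $\si$ has a fixed point on $Z_2$, and hence exactly $\nu(Q)$ of them. This proves \eqref{average}.
\end{proof}

\subsection{Numerical equivalence on commutative stacks}
\label{s52}

We combine the generators of \cite[\S3]{Joyc1} with an equivalence relation modelled on \cite[\S3]{SaYa}.

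\begin{dfn}
Let $\fX$ be a commutative $\K$-stack. Define $R(\fX)$ to be the $\Q$-vector space generated by symbols $[\fE]$, for $\fE\to\fX$ with $\fE$ commutative, modulo those $\sum_ic_i[\fE_i]$ such that
\[
\sum_ic_i\,\chi_w(\fE_i\times_\fX\fT)=0\quad\text{for all $\fT\to\fX$ with $\fT$ commutative.}
\]
We call this sum the \emph{pairing} with $\fT$. Products and pullbacks are defined by fibre product, and pushforwards by composition. They respect the relations, since fibre products of commutative stacks are commutative. Thus $R$ satisfies Definition \ref{calculus}(i)--(iii) for all 1-morphisms of commutative stacks.

The \emph{reduction} of $a=\sum_ic_i[\fE_i]$ is the function $\bar a(x)=\sum_ic_i\,\chi_w(\fE_{i,x})$ on $\fX(L)$.
\end{dfn}

\begin{prop}\label{nil}
Reduction is a well-defined surjective algebra morphism $R(\fX)\to\WF(\fX)$, commuting with pullbacks and representable pushforwards. Its kernel consists of nilpotents, and is zero if $\fX$ is a space.
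\end{prop}

\begin{proof}
\emph{Step 1: formal properties.} On any variety $Y\to\fX$ the pullback of $\bar a$ lies in $\WF(Y)$, and by \eqref{wfubini} its integral is the pairing of $a$ with $Y$. Every $L$-point of $\fX$ factors through a variety. So if all pairings vanish then $\bar a=0$, by Proposition \ref{detect}. Thus reduction is well-defined as a map to functions on $\fX(L)$. It preserves products as $\chi_w$ is multiplicative, and clearly commutes with pullbacks. Equation \eqref{wfubini} for $\fE_y\to\fX_y$ gives compatibility with representable pushforwards. The image contains $\WF(\fX)$, since $n_\rho$ is the reduction of $[\fE]$. If $\fX=X$ is a space, the pairing of $a$ with $\fT$ is $\int_X\bar a(x)\chi_w(\fT_x)$, so $R(X)\cong\WF(X)$.

It remains to show in general that the image lies in $\WF(\fX)$, and that the kernel is nil.

\emph{Step 2: connected stabilizers.} Suppose $q:\fX\to X$ is a gerbe over a variety, with connected stabilizers. For a homomorphism $h$ of commutative $L$-groups with connected target, put
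\[
m(h)=w(\Ker h)\,d(\Coker h).
\]
Let $\fE\to\fX$, where $\fE$ is a commutative gerbe over a variety $E$. Such $[\fE]$ span $R(\fX)$. Each $z\in E(L)$ over $x\in X(L)$ gives a homomorphism of bands $h_z:D_z\to D_x$. After stratifying $E$, the kernels and cokernels form group spaces, so $z\mapsto m(h_z)$ lies in $\WF(E)$ by Lemma \ref{groups}(e). Let $\mu\in\WF(X)=R(X)$ be its pushforward. We claim that
\begin{equation}\label{power}
([\fE]-q^*\mu)^n=0\qquad\text{if $n>2\dim D_x$ for all $x$.}
\end{equation}

It suffices to pair with a commutative gerbe $\fT$ over a variety $T$. Fix an $L$-point of $T\times_XE\times_X\cdots\times_XE$, with $n$ factors $E$. It gives homomorphisms $h_i:D_i\to D$ for $0\leqslant i\leqslant n$, with $h_0$ coming from $\fT$. For $I\subseteq\{1,\dots,n\}$ define
\[
H_I:D_0\times\prod_{i\in I}D_i\longrightarrow D^I,\qquad(a_0,(a_i))\longmapsto(h_ia_i-h_0a_0)_{i\in I}.
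\]
Consider the fibre product over $\fX$ of $\fT$ and the copies of $\fE$ indexed by $I$. By Lemma \ref{groups}(a), its fibre at our point is the quotient stack of a $D^I$-torsor by the source of $H_I$. This is a gerbe banded by $\Ker H_I$ over a $\Coker H_I$-torsor, so it has $\chi_w=m(H_I)$. By \eqref{wfubini} and Theorem \ref{fubini}, the pairing of \eqref{power} with $\fT$ is therefore the integral of
\begin{equation}\label{alternate}
\sum_{I\subseteq\{1,\dots,n\}}(-1)^{n-|I|}\,m(H_I)\prod_{i\notin I}m(h_i).
\end{equation}
We show that \eqref{alternate} is zero. Write $Q_i=\Coker h_i$ for $1\leqslant i\leqslant n$.

Suppose $r(Q_i)=0$ for some $i$. For $i\notin I$ and $J=I\cup\{i\}$, the snake lemma gives an exact sequence
\[
0\to\Ker h_i\to\Ker H_J\to\Ker H_I\to Q_i\to\Coker H_J\to\Coker H_I\to0.
\]
Let $B\subseteq Q_i$ be the image of $\Ker H_I$. The groups $Q_i$ and $Q_i/B$ are connected with $r=0$, so Lemma \ref{groups} gives $w(B)=d(Q_i/B)/d(Q_i)\ne0$. Hence
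\[
m(H_J)=\frac{w(\Ker h_i)\,w(\Ker H_I)}{w(B)}\,d(Q_i/B)\,d(\Coker H_I)=m(h_i)\,m(H_I),
\]
and the terms of \eqref{alternate} cancel in pairs.

Suppose instead that $r(Q_i)\geqslant1$ for all $i$. Then all $m(h_i)=0$, and only the term $I=\{1,\dots,n\}$ remains. Here $\Coker H_I$ is the quotient of $\prod_iQ_i$ by the image of $h_0(D_0)\subseteq D$. So $r(\Coker H_I)\geqslant n-r(D)\geqslant n-2\dim D>0$, and $m(H_I)=0$. This proves \eqref{power}.

Thus every element of $R(\fX)$ is $q^*\mu$ plus a nilpotent, for some $\mu\in\WF(X)$. Its reduction is $\mu\circ q$, which lies in $\WF(\fX)$. Since $\fX(L)\to X(L)$ is onto by Lemma \ref{groups}(a), the reduction vanishes only if $\mu=0$. This proves the proposition for $\fX$.

\emph{Step 3: the general case.} Take $u:\fU\to\fX$ as in the last part of Proposition \ref{covers}. Write $u^*(1/u_!1)=\sum_jc_jn_{\rho_j}$ in $\WF(\fU)$, with $\rho_j:\fU_j\to\fU$ quasi-finite and representable, and each $\fU_j$ a gerbe over a variety. The $\rho_j$ have finite index. So the $\fU_j$ have connected stabilizers, and $u_j=u\rho_j$ has finite index. By construction $\sum_jc_j\,u_{j!}1=1$ in $\WF(\fX)$.

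Apply Lemma \ref{index} to this identity after base change to each $\fT\to\fX$. It shows that $\sum_jc_j[\fU_j]=1$ in $R(\fX)$. Hence $a=\sum_jc_j\,u_{j!}u_j^*a$ for all $a\in R(\fX)$. By Step 2 for the $\fU_j$, it follows that $\bar a\in\WF(\fX)$. It also follows that the algebra morphism $R(\fX)\to\prod_jR(\fU_j)$ is injective, so $a$ is nilpotent if $\bar a=0$.
\end{proof}

\subsection{Functoriality and Cartesian squares}
\label{s53}

\begin{dfn}
For any stack $\fF$, let $\tWF(\fF)$ be the algebra of families $a=(a_\tau)$, where $\tau:\fT\to\fF$ runs over 1-morphisms from commutative stacks, $a_\tau\in R(\fT)$, and $a_{\tau'}=\alpha^*a_\tau$ whenever $\tau'\cong\tau\circ\alpha$. Pullbacks are given by $(\psi^*a)_\tau=a_{\psi\tau}$. If $\fF$ is commutative then $\tWF(\fF)=R(\fF)$.

For $x\in\fF(L)$, choose $\tau$ and a lift $x'\in\fT(L)$, and set $\bar a(x)=\overline{a_\tau}(x')$. Two choices give the same value, as one sees on their fibre product.
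\end{dfn}

Here is our main theorem.

\begin{thm}\label{main}
Let $\K$ be any algebraically closed field.
\begin{itemize}
\item[{\rm(a)}] There are pushforwards making $\tWF$ an Euler calculus for all $1$-morphisms.
\item[{\rm(b)}] The map $a\mapsto\bar a$ is a surjective algebra morphism $\tWF(\fF)\to\WF(\fF)$ whose kernel is the nilradical. It is an isomorphism if $\fF$ is quasi-unipotent.
\item[{\rm(c)}] Admissible pushforwards descend to $\WF$, extending those of Theorem \ref{rep}. They make $\WF$ an Euler calculus for admissible $1$-morphisms.
\item[{\rm(d)}] In characteristic zero $\WF=\CF$, and for admissible $\phi$ we have
\[
\phi_!f=\CF^\na(\phi)(m_\phi f),\qquad m_\phi(x)=\frac{\chi\bigl(\Iso(\phi(x))/\phi_*\Iso(x)\bigr)}{\chi(\Ker\phi_*)}.
\]
So $\phi_!$ is the map $\CF^\stk(\phi)$ of {\rm\cite[Def.~5.1]{Joyc}} when stabilizers are affine.
\end{itemize}
\end{thm}

\begin{proof}
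Call $\phi:\fF\to\fG$ \emph{good} if $\fF\times_\fG\fT$ is commutative for all $\tau:\fT\to\fG$ with $\fT$ commutative. Good 1-morphisms are stable under composition and base change. They include those which are representable or have commutative source. For good $\phi$ define $(\phi_!a)_\tau=\phi'_!(a_{\tau'})$, where $\phi',\tau'$ are the base changes of $\phi,\tau$. Properties (i)--(iii) for good 1-morphisms follow from those of $R$, and (iv) from Proposition \ref{nil}.

Choose an Euler cover $u:\fU\to\fF$ with $\fU$ commutative, and put $e=u_!1\in\tWF(\fF)$. Each $e_\tau$ has nowhere zero reduction, so it is invertible by Proposition \ref{nil}. Hence $e$ is invertible, and
\begin{equation}\label{split}
a=u_!u^*(a/e)\qquad\text{for all $a\in\tWF(\fF)$.}
\end{equation}
For \emph{any} $\phi:\fF\to\fG$, define $\phi_!a=(\phi u)_!u^*(a/e)$. By \eqref{split} this agrees with the previous definition if $\phi$ is good. We claim that
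\begin{equation}\label{compose}
\phi_!(\rho_!b)=(\phi\rho)_!b
\end{equation}
for all $\rho:\fX\to\fF$ with $\fX$ commutative and all $b\in R(\fX)$. Let $q_1,q_2$ be the projections of $\fX\times_\fF\fU$, and set $c=q_1^*(b/\rho^*e)$. Then (ii) and (iii) give $q_{1!}c=b$ and $q_{2!}c=u^*(\rho_!b/e)$. So both sides of \eqref{compose} are the pushforward of $c$ by $\phi\rho q_1\cong\phi uq_2$.

By \eqref{split} every $a$ has the form $u_!b$. Thus \eqref{compose} shows that $\phi_!$ is independent of $u$, is functorial, and satisfies (iii). For (ii), let $\psi:\fG'\to\fG$. Write $\phi',u'$ for the base changes of $\phi,u$, and $\psi',\psi''$ for the projections to $\fF,\fU$. As $u$ and $\phi u$ are good, we have
\[
\psi^*\phi_!u_!b=(\phi'u')_!\psi''^*b=\phi'_!u'_!\psi''^*b=\phi'_!\psi'^*u_!b.
\]
This proves (a).

By Proposition \ref{nil}, reduction preserves products, pullbacks and representable pushforwards. So $\overline{u_!b}=u_!\bar b$ lies in $\WF(\fF)$. The map is onto, as $\overline{\rho_!1}=n_\rho$. By \eqref{split}, $u^*:\tWF(\fF)\to R(\fU)$ is injective. Hence the kernel is nil, and it is the nilradical as $\WF(\fF)$ is reduced. If $\fF$ is quasi-unipotent we can take $\fU$ to be a space, and then the kernel is zero. This proves (b).

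Let $\phi$ be admissible and $\bar a=0$. For any variety $Y\to\fG$ the stack $\fF\times_\fG Y$ is quasi-unipotent, so $a$ pulls back to zero on it by (b). By (ii), $\phi_!a$ pulls back to zero on $Y$. Every $L$-point of $\fG$ factors through some $Y$, so $\overline{\phi_!a}=0$. This proves (c).

Let $p=1$. First take $\fE$ quasi-unipotent, $u:U\to\fE$ an Euler cover by a space, and $f=u_!b$ in $\CF(\fE)$. The nonempty fibres of $U_x\to U$ are $\Iso(x)$-torsors, so $f(x)=\chi(\Iso(x))\,(\CF^\na(u)b)(x)$. The pushforward of $f$ to a point is $\int_Ub$, which is therefore the integral of $f/\chi(\Iso)$ over a coarse scheme of $\fE$. By (ii), taking $\fE=\fF_y$ computes $\phi_!f(y)$. The points of $\fF_y$ over a point $x\in\fF(\K)$ with $\phi(x)=y$ are parametrized by $\Iso(y)/\phi_*\Iso(x)$, and have stabilizer $\Ker\phi_*$. Functoriality of $\CF^\na$ now gives (d).
\end{proof}

As an example, let $G$ be a finite group and $G_p$ its set of $p$-elements. Then $BG(L)$ is the set of conjugacy classes in $G_p$, and
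\[
(BG\to\Spec\K)_!f=\frac1{|G|}\sum_{g\in G_p}f(g).
\]
By Artin's theorem it is enough to check this for $f=n_\rho$, with $\rho:BC\to BG$ and $C$ a cyclic subgroup. Both sides are then $w(C)=|C_p|/|C|$. So $BG$ has Euler characteristic $|G_p|/|G|$, which is the familiar $1/|G|$ exactly when $|G|$ is invertible in $\K$.

\subsection{The results cannot be improved}
\label{s54}

\begin{thm}\label{optimal}
Let $A$ be an Euler calculus for a class $\cP$. Let $A'(\fF)\subseteq A(\fF)$ be spanned by the $\rho_!1$ for representable $\rho:\fE\to\fF$.
\begin{itemize}
\item[{\rm(a)}] The rule $\rho_!1\mapsto\rho_!1$ defines surjective algebra morphisms $A'(\fF)\to\WF(\fF)$, commuting with pullbacks and representable pushforwards.
\item[{\rm(b)}] If $\cP$ contains a non-admissible $1$-morphism, then some $A(\fE)$ contains $\epsilon\ne0$ with $\epsilon^2=0$.
\item[{\rm(c)}] The pushforwards of Theorem \ref{main}{\rm(c)} are the only extension of those of Theorem \ref{rep} to an Euler calculus for admissible $1$-morphisms.
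\end{itemize}
\end{thm}

\begin{proof}
Suppose $\sum_ic_i\,\rho_{i!}1=0$ in $A(\fF)$. Pull back to a variety $C\to\fF$ and push forward to a point. This gives $\sum_ic_i\,\chi(\fE_i\times_\fF C)=0$. The left side is also the integral over $C$ of the corresponding element of $\WF(\fF)$, which is therefore zero by Proposition \ref{detect}. So the map in (a) is well-defined. It is onto, as its image contains each $n_\rho$. In both theories products, pullbacks and pushforwards of the $\rho_!1$ are given by fibre products and composition, by (i)--(iii). This proves (a).

For (b), let $\phi\in\cP$ have kernel $N$ at $x\in\fF(\K)$ with $\chi(N)=0$. Put $\fE=\fF_{\phi(x)}$. Then $\pi:\fE\to\Spec\K$ lies in $\cP$, and $x$ gives a section $i$ of $\pi$ with stabilizer $N$. Set $\epsilon=i_!1$. Then $\pi_!\epsilon=1$, so $\epsilon\ne0$. But $i^*\epsilon=\chi(N)=0$ by (ii) and (iv), so $\epsilon^2=i_!i^*\epsilon=0$ by (iii).

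For (c), every $L$-point of $\fG$ factors through a variety, so by (ii) we may suppose $\fG$ is a variety. Then $\fF$ is quasi-unipotent, and has an Euler cover $u$ by a space. Every $f\in\WF(\fF)$ is $u_!b$ for some $b$, and (i) forces $\phi_!f=(\phi u)_!b$, where $\phi u$ is representable.
\end{proof}

Applying (a) in both directions to two choices of $\si$, and then (c), we deduce:

\begin{cor}
The Euler calculus $\WF$ is independent of $\si$ and $\ell$, up to canonical isomorphism.
\end{cor}

\subsection{Stacks locally of finite type}
\label{s55}

Finally we recover the full generality of \cite{Joyc}. For an open immersion $j$, properties (ii) and (iii) show that $j_!$ is injective and preserves products. For $\fF$ locally of finite type, define $\WF(\fF)$ and $\tWF(\fF)$ as direct limits over the finite type open substacks of $\fF$, using the maps $j_!$. These algebras need not have an identity.

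Any 1-morphism takes a finite type open substack into another, and a finite type 1-morphism pulls one back to another. Hence $\phi_!$ is defined on $\tWF$ for all $\phi$, and on $\WF$ for admissible $\phi$, while $\psi^*$ is defined for $\psi$ of finite type. Each identity in Definition \ref{calculus}, applied to given elements, involves only finite type open substacks. So we deduce:

\begin{cor}
Theorem \ref{main} holds for all Artin $\K$-stacks locally of finite type, with pullbacks taken along finite type $1$-morphisms.
\end{cor}

\begin{thebibliography}{99}

\bibitem{CoGr} J. Coates and R. Greenberg, {\it Kummer theory for abelian varieties over local fields}, Invent. math. 124 (1996), 129--174.

\bibitem{SGA7} P. Deligne and N. Katz, {\it Groupes de monodromie en g\'eom\'etrie alg\'ebrique} (SGA 7 II), Lecture Notes in Math. 340, Springer, 1973.

\bibitem{DeLu} P. Deligne and G. Lusztig, {\it Representations of reductive groups over finite fields}, Ann. Math. 103 (1976), 103--161.

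\bibitem{DeLo} J. Denef and F. Loeser, {\it Definable sets, motives and $p$-adic integrals}, J. Amer. Math. Soc. 14 (2001), 429--469.

\bibitem{Edix} B. Edixhoven, {\it N\'eron models and tame ramification}, Compositio Math. 81 (1992), 291--306.

\bibitem{GKR} K. Grove, H. Karcher and E.A. Ruh, {\it Group actions and curvature}, Invent. math. 23 (1974), 31--48.

\bibitem{Halu} I. Halupczok, {\it Motives for perfect PAC fields with pro-cyclic Galois group}, arXiv:0704.2206.

\bibitem{Illu} L. Illusie, {\it Th\'eorie de Brauer et caract\'eristique d'Euler--Poincar\'e, d'apr\`es P. Deligne}, Ast\'erisque 82--83 (1981), 161--172.

\bibitem{John} W. Johnson, {\it Counting mod $n$ in pseudofinite fields}, arXiv:1912.07223.

\bibitem{Joyc} D. Joyce, {\it Constructible functions on Artin stacks}, J. London Math. Soc. 74 (2006), 583--606. math.AG/0403305.

\bibitem{Joyc1} D. Joyce, {\it Motivic invariants of Artin stacks and `stack functions'}, Quart. J. Math. 58 (2007), 345--392. math.AG/0509722.

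\bibitem{Kato} H. Kato, {\it Wild ramification, the nearby cycle complexes, and the characteristic cycles of $\ell$-adic sheaves}, arXiv:1911.04737.

\bibitem{Kenn} G. Kennedy, {\it MacPherson's Chern classes of singular algebraic varieties}, Comm. Algebra 18 (1990), 2821--2839.

\bibitem{Knud} F.F. Knudsen, {\it The projectivity of the moduli space of stable curves, II}, Math. Scand. 52 (1983), 161--199.

\bibitem{LaOl} Y. Laszlo and M. Olsson, {\it The six operations for sheaves on Artin stacks I: finite coefficients}, Publ. Math. I.H.E.S. 107 (2008), 109--168.

\bibitem{LaMo} G. Laumon and L. Moret-Bailly, {\it Champs alg\'ebriques}, Springer, 2000.

\bibitem{MacP} R.D. MacPherson, {\it Chern classes for singular algebraic varieties}, Ann. Math. 100 (1974), 423--432.

\bibitem{Nica} J. Nicaise, {\it A trace formula for varieties over a discretely valued field}, arXiv:0805.1323.

\bibitem{Ochi} T. Ochiai, {\it $\ell$-independence of the trace of monodromy}, Math. Ann. 315 (1999), 321--340.

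\bibitem{Rose} M. Rosenlicht, {\it Some basic theorems on algebraic groups}, Amer. J. Math. 78 (1956), 401--443.

\bibitem{SaYa} T. Saito and Y. Yatagawa, {\it Wild ramification determines the characteristic cycle}, arXiv:1604.01513.

\bibitem{Serr} J.-P. Serre, {\it Linear Representations of Finite Groups}, Graduate Texts in Math. 42, Springer, 1977.

\bibitem{Tate} J. Tate, {\it $p$-divisible groups}. In {\it Proceedings of a Conference on Local Fields}, pages 158--183. Springer, 1967.

\bibitem{Vida} I. Vidal, {\it Th\'eorie de Brauer et conducteur de Swan}, J. Algebraic Geom. 13 (2004), 349--391.

\bibitem{Yata} Y. Yatagawa, {\it Having the same wild ramification is preserved by the direct image}, Manuscripta Math. 157 (2018), 233--246.

\end{thebibliography}
\end{document}
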